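\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\dd}{\mathrm{d}}

\title{Pairwise Multi-marginal Optimal Transport\\
for Snowflake Metrics via Finite Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Li and Anantharam on pairwise
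multi-marginal optimal transport. The theorem concerns the cost $c=d^{q}$,
$0<q<1$, on a complete separable metric space in which moving the center of a
ball of radius $w$ by a distance $t$ uncovers at most a fraction $\Psi t/w$ of
its measure. It states that all probability distributions on the space can be
coupled so that the expected cost of every pair is within a factor
$7.56(2.47\Psi)^{q}/(1-q)$ of optimal. We show that the existence of such a
coupling depends only on the finite subsets of the space, and we couple the
distributions on a finite subset by finitely many rounds of rejection sampling.
No Poisson process, regular conditional distribution or doubly infinite
recursion is needed. The argument also removes one hypothesis of the theorem,
and gives the smaller factor $5.44(3.17\Psi)^{q}/(1-q)$.
\end{abstract}

\section{Introduction}

In the Monge--Kantorovich problem, two probability distributions $P,Q$ on a
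space $\X$ are to be coupled at the least expected cost, which we denote by
$C_c^*(P,Q)$. The \emph{pairwise multi-marginal} version of the problem
\cite{LA} asks for a single random variable $X_P\sim P$ for each $P$ in a
collection, such that
\begin{equation}\label{eq:pair}
\E[c(X_P,X_Q)]\le r\,C_c^*(P,Q)
\end{equation}
holds for all pairs $P,Q$ at once, with $r$ as small as possible.

For the cost $\mathbf 1\{x\ne y\}$, rejection sampling with shared randomness
attains $r=2$. This was shown by Kleinberg and Tardos \cite{KT} for finite $\X$,
and by Angel and Spinka \cite{AS} for distributions with a common dominating
measure (see also \cite{Broder,Charikar}). Kleinberg and Tardos also handled
hierarchically separated trees, by sampling one level at a time.

For a snowflake metric $c=d^q$, Li and Anantharam \cite[Theorem 4]{LA} coupled
all distributions on $\X$, assuming that nearby balls overlap well. They observe
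a point through uniform samples from balls around it, whose radii form a randomly
shifted geometric sequence, and they generate these observations in order from
shared Poisson processes. Since $\X$ may be unbounded, the sequence has no first
term. Much of their proof goes into defining a recursion that starts at $-\infty$
and checking that it converges \cite[Section 5, Appendices D and E]{LA}.

Another route is to approximate $c$ by random tree metrics
\cite{CCGGP,FRT,Leeb,Gartland,GVZ} and then apply \cite{KT}. For finite spaces
this gives a bound of the same order. In its direct form, however, it doubles the
overlap parameter $\Psi$, and it does not recover the constant of \cite{LA} when
$q$ is close to $1$ (see Remark~\ref{rem:tree}).

In this paper, we prove the full theorem, including its constants, in two steps.
First, we show for any complete separable metric cost that it is enough to attain
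\eqref{eq:pair} on finite subsets of $\X$. On a finite subset only finitely many
radii matter, and each observation can be recorded as a letter from a finite
alphabet. Second, we couple the resulting random words letter by letter, and sum
the cost over the position of the first disagreement. From outside the paper we
use only Kantorovich--Rubinstein duality and textbook probability.

Several of the ideas are not new. The observations and the random shift are those
of \cite{LA}, and such shifts also appear in \cite{FRT}. The coupling of words is
a form of the tree rounding of \cite{KT}. Compactness is used to pass from finite
to countable collections in \cite{AS}, and from finite to infinite spaces, for
stochastic embeddings, in \cite[Lemma 4.1]{Gartland}. Our contribution is the
reduction in Proposition~\ref{prop:finite}, which reaches all distributions
without any moment condition, and the short finite argument that it makes
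possible.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:finite}
contains the reduction to finite subsets. Section~\ref{sec:src} describes the
coupling of words and completes the proof.

\subsection*{Notation}

Metric spaces carry their Borel $\sigma$-algebras, and $\X$ has at least two
points (the zero cost is also excluded in \cite{LA}). We write $\Pm(\X)$ for the
set of probability distributions on $\X$, $\delta_x$ for the point mass at $x$,
$\B_w(x):=\{y:d(x,y)\le w\}$, and $[1..N]:=\{1,\dots,N\}$. The total variation
distance is $\dtv(P,Q):=\sup_E|P(E)-Q(E)|$, which equals
$\frac12\sum_x|P(x)-Q(x)|$ on a finite set. The standard probability space is
$[0,1]$ with Lebesgue measure.

\section{Main Results}\label{sec:main}

We begin with the quantity to be bounded.

\begin{defn}
For a metric $c$ on $\X$, let
$C_c^*(P,Q):=\inf_{X\sim P,\,Y\sim Q}\E[c(X,Y)]\in[0,\infty]$. For $0<r<\infty$,
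an \emph{$r$-coupling} of a collection of distributions is a family of random
variables $X_P\sim P$ on one probability space, one for each $P$ in the
collection, that satisfies \eqref{eq:pair} for every pair. The \emph{optimal
pairwise coupling ratio} $r_c^*(\Pm(\X))$ is the infimum of all $r$ for which
$\Pm(\X)$ has an $r$-coupling on the standard probability space.
\end{defn}

Any such $r$ is at least $1$, as one sees from two point masses, so this agrees
with \cite[Definition 2]{LA}.

\subsection{Snowflake Metric Cost}

The following theorem is proved in Section~\ref{subsec:snow}.

\begin{thm}\label{thm:main}
Let $c(x,y)=(d(x,y))^q$, where $0<q<1$ and $(\X,d)$ is a complete separable
metric space. Suppose that a measure $\mu$ on $\X$ and a number $\Psi>0$ satisfy,
for all $x,y\in\X$ and $w>0$:
\begin{itemize}
\item $0<\mu(\B_w(x))<\infty$;
\item the overlap condition
\begin{equation}\label{eq:overlap}
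\frac{\mu(\B_w(x)\setminus\B_w(y))}{\mu(\B_w(x))}\le\frac{\Psi d(x,y)}{w}.
\end{equation}
\end{itemize}
Then
\begin{equation}\label{eq:main}
r_c^*(\Pm(\X))\le\frac{2e}{1-q}\Big(\frac{2e\,\Psi}{e-1}\Big)^{q}
<7.56\cdot\frac{(2.47\Psi)^q}{1-q}.
\end{equation}
\end{thm}

The second inequality holds because $2e<5.44$, $2e/(e-1)<3.17$ and
$5.44\,(3.17/2.47)^q<7$. Its right-hand side is the bound of
\cite[Theorem 4]{LA}. That theorem assumes in addition that
\[
\limsup_{w\to\infty}\ \sup_{d(x,y)\le w}\frac{\mu(\B_w(x))}{\mu(\B_w(y))}<\infty,
\]
a condition that we do not need.

The constants in the applications improve accordingly. We record two of them, for
which \cite{LA} has $10.55$ and $7.56$ respectively. They are deduced in
Section~\ref{subsec:cor}.

\begin{cor}\label{cor:app}
For $c(x,y)=\|x-y\|_2^q$ on $\mathbb R^n$, $0<q<1$, we have
$r_c^*(\Pm(\mathbb R^n))<9.71\,n^{q/2}/(1-q)$. For a complete separable
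ultrametric space $(\X,c)$, we have $r_c^*(\Pm(\X))\le2e$.
\end{cor}

\subsection{General Metric Cost}

The next result involves neither $\mu$ nor the exponent $q$. We prove it in
Section~\ref{sec:finite}.

\begin{prop}\label{prop:finite}
Suppose that $(\X,c)$ is a complete separable metric space, and that $\Pm(F)$ has
an $r$-coupling for every nonempty finite $F\subseteq\X$. Then $\Pm(\X)$ has an
$r$-coupling on the standard probability space.
\end{prop}

\section{Reduction to Finite Subsets}\label{sec:finite}

We recall the Kantorovich--Rubinstein formula \cite[Theorem 1.14]{Villani}. If
$(\X,c)$ is a complete separable metric space and $P,Q\in\Pm(\X)$, then
\begin{equation}\label{eq:KR}
C_c^*(P,Q)=\sup\Big\{\int f\,\dd(P-Q):\ f\text{ is bounded and $1$-Lipschitz
for }c\Big\}.
\end{equation}
In particular, $C_c^*$ satisfies the triangle inequality, it depends only on
$P-Q$, and convergence in $C_c^*$ implies weak convergence.

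\begin{proof}[Proof of Proposition~\ref{prop:finite}]
The relation $C_c^*(P,Q)<\infty$ divides $\Pm(\X)$ into equivalence classes, and
\eqref{eq:pair} is vacuous for distributions in different classes. It is
therefore enough to find an $r$-coupling on $[0,1]$ of each class $\C$
separately.

Let $z_1,z_2,\dots$ be dense in $\X$, and let $F_m:=\{z_1,\dots,z_m\}$. The class
$\C$ contains a distribution $R$ concentrated on $\bigcup_mF_m$: take any member,
and move each point to the first $z_j$ within distance $1$. Let $\C_m$ be the set
of distributions that agree with $R$ outside $F_m$, that is, those of the form
\[
P=R(\,\cdot\setminus F_m)+R(F_m)P',\qquad P'\in\Pm(F_m).
\]
These sets increase with $m$. By \eqref{eq:KR},
\begin{equation}\label{eq:cancel}
C_c^*(P,Q)=R(F_m)\,C_c^*(P',Q')\qquad\text{for }P,Q\in\C_m.
\end{equation}
Hence $\C_m$ is a separable subset of $(\C,C_c^*)$.

\smallskip
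\emph{Step 1: $\C_m$ has an $r$-coupling.} Take an $r$-coupling $\{X'_{P'}\}$ of
$\Pm(F_m)$ and an independent $W\sim R$. Let $X_P:=X'_{P'}$ if $W\in F_m$, and
$X_P:=W$ otherwise. Then $X_P\sim P$, and \eqref{eq:pair} follows from
\eqref{eq:cancel}.

\smallskip
\emph{Step 2: $\bigcup_m\C_m$ is dense in $\C$.} Given $Q\in\C$, take $W\sim R$
and $Y\sim Q$ with $\E[c(W,Y)]<\infty$. Let $Y_m$ be the first point of $F_m$
nearest to $Y$ if $W\in F_m$, and $Y_m:=W$ otherwise. The law of $Y_m$ lies in
$\C_m$. Also $c(Y_m,Y)\le c(W,Y)$ and $c(Y_m,Y)\to0$ almost surely, so
$\E[c(Y_m,Y)]\to0$ by dominated convergence.

\smallskip
\emph{Step 3: a dense sequence has an $r$-coupling.} By Step 2 and separability,
there is a sequence $P_1,P_2,\dots$ in $\bigcup_m\C_m$ that is dense in $\C$. The
distributions on $\X^{\mathbb N}$ with these marginals form a tight and weakly
closed set, which is compact by Prokhorov's theorem. Since $c$ is continuous and
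nonnegative, each constraint $\E[c(X_k,X_l)]\le rC_c^*(P_k,P_l)$ defines a closed
subset. Finitely many constraints involve only members of a single $\C_m$, so
they can be met together by Step 1, with the remaining coordinates independent.
By compactness, some distribution meets all of them. Like every distribution on a
Polish space, it is the law of a random element $(X_1,X_2,\dots)$ defined on
$[0,1]$.

\smallskip
\emph{Step 4: extension to $\C$.} For each $Q\in\C$, choose indices $k_j$ with
$C_c^*(P_{k_j},Q)\le2^{-j}$. Then $\sum_j\E[c(X_{k_j},X_{k_{j+1}})]<\infty$, so
by completeness $X_{k_j}$ converges almost surely. Let $X_Q$ be the limit. We
have $X_Q\sim Q$, because $P_{k_j}\to Q$ weakly. By Fatou's lemma and the
triangle inequality for $C_c^*$, the constraints of Step 3 pass to the limit,
which gives \eqref{eq:pair} on $\C$.
\end{proof}

\section{Sequential Rejection Coupling}\label{sec:src}

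Let $\mathcal S$ be a finite alphabet. For a distribution $\bar P$ on words in
$\mathcal S^N$, write $\bar P_i$ for the law of the first $i$ letters, so that
$\bar P_0$ gives mass $1$ to the empty word. Write $vs$ for the word $v$ followed
by the letter $s$.

\begin{defn}[Sequential rejection coupling]\label{def:src}
For each round $i\in[1..N]$, draw an infinite sequence of \emph{proposals},
uniform on $\mathcal S\times[0,1]$, with all proposals independent. For each
$\bar P\in\Pm(\mathcal S^N)$, build a word $V_{\bar P}$ from these same proposals
as follows. If $v$ is the word built before round $i$, then $\bar P$
\emph{accepts} a proposal $(s,u)$ of that round when $u<\bar P_i(vs)$. Append the
letter of the first accepted proposal.
\end{defn}

The thresholds $\bar P_i(vs)$ are deliberately left unnormalized. This makes the
probability of reaching $v$ cancel in the following estimate.

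\begin{lem}\label{lem:word}
For all $\bar P,\bar Q\in\Pm(\mathcal S^N)$ and $i\in[1..N]$, we have
$V_{\bar P}\sim\bar P$ and
\[
\mathbf P\big(V_{\bar P}\text{ and }V_{\bar Q}\text{ first differ at position }i
\big)\le2\,\dtv(\bar P_i,\bar Q_i).
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:word}]
Fix $v\in\mathcal S^{i-1}$ with $\bar P_{i-1}(v)>0$. Starting from $v$, round $i$
almost surely has an accepted proposal, and the first one has letter $s$ with
probability $\bar P_i(vs)/\bar P_{i-1}(v)$. By induction, $V_{\bar P}\sim\bar P$.

Let $M:=\sum_s\max\{\bar P_i(vs),\bar Q_i(vs)\}$. The event that both words begin
with $v$ is independent of the proposals of round $i$, and its probability is at
most $\bar P_{i-1}(v)\le M$. On this event, consider the first proposal of round
$i$ that is accepted by at least one of $\bar P,\bar Q$. The $i$-th letters can
differ only if it is accepted by exactly one, which has conditional probability
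\[
\frac1M\sum_s|\bar P_i(vs)-\bar Q_i(vs)|.
\]
Multiplying the two probabilities and summing over $v$ gives the bound.
\end{proof}

\subsection{Snowflake Metric Cost}\label{subsec:snow}

We now describe a point by a word whose letters are smaller and smaller sets
containing it, and apply Lemma~\ref{lem:word}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the middle expression in \eqref{eq:main}. The cost $c=d^q$ is a metric
with the same Cauchy and convergent sequences as $d$. By
Proposition~\ref{prop:finite}, it is enough to find an $r$-coupling of $\Pm(F)$
for a finite $F\subseteq\X$ with at least two points.

Let $U_w(x):=\mu(\,\cdot\cap\B_w(x))/\mu(\B_w(x))$. If
$\mu(\B_w(x))\ge\mu(\B_w(y))$, then the density of $U_w(x)$ exceeds that of
$U_w(y)$ exactly on $\B_w(x)\setminus\B_w(y)$. So by \eqref{eq:overlap} and
symmetry, for all $x,y$,
\begin{equation}\label{eq:ball}
\dtv(U_w(x),U_w(y))\le\Psi d(x,y)/w.
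\end{equation}

Let $D$ be the $d$-diameter of $F$. For $\theta\in[0,1]$, define the radii
\[
w_i:=De^{-(i-\theta)/q}.
\]
Choose $N$ so large that, for every $\theta$, any two points of $F$ are more than
$2w_N$ apart. Given $x\in F$, draw independent $Z_i\sim U_{w_i}(x)$ for
$i\in[1..N]$, and let
\[
S_i:=F\cap\B_{w_i}(Z_i).
\]
This is a random word over the alphabet of subsets of $F$. Its $i$-th letter
contains $x$ and has diameter at most $2w_i$, and its last letter is $\{x\}$. For
$P\in\Pm(F)$, let $\bar P$ be the law of the word when $x$ is drawn from $P$.

Take $\theta$ uniform on $[0,1]$, independent of the proposals in
Definition~\ref{def:src}, and define $X_P$ to be the point in the last letter of
$V_{\bar P}$. This is a random variable, since the masses of $\bar P$ are
measurable in $\theta$ by Tonelli's theorem. By Lemma~\ref{lem:word}, we have
$X_P\sim P$, and $X_P$ almost surely lies in every letter of $V_{\bar P}$.
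If $V_{\bar P}=V_{\bar Q}$, then $X_P=X_Q$. If the two words first differ at
position $i$, then
\begin{equation}\label{eq:diam}
d(X_P,X_Q)\le2w_{i-1},
\end{equation}
because both points lie in the common letter at position $i-1$ (for $i=1$,
because $w_0\ge D$).

Let $(X,Y)$ be any coupling of $P,Q\in\Pm(F)$, and let
$T:=\frac{e}{e-1}\Psi d(X,Y)$. Total variation is convex, is subadditive over
independent coordinates, and does not increase under maps. So for fixed $\theta$,
\eqref{eq:ball} and $w_j\ge e^{i-j}w_i$ for $j\le i$ give
\begin{equation}\label{eq:prefix}
\dtv(\bar P_i,\bar Q_i)
\le\E\Big[\min\Big\{1,\sum_{j=1}^i\frac{\Psi d(X,Y)}{w_j}\Big\}\Big]
\le\E\big[\min\{1,T/w_i\}\big].
\end{equation}
Therefore
\begin{align*}
\E[c(X_P,X_Q)]
&\stackrel{(a)}{\le}\int_0^1\sum_{i=1}^N(2w_{i-1})^q\cdot
  2\,\dtv(\bar P_i,\bar Q_i)\,\dd\theta\\
&\stackrel{(b)}{\le}2^{1+q}e\;\E\Big[\sum_{i=1}^N\int_0^1
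  w_i^q\min\{1,T/w_i\}\,\dd\theta\Big]\\
&\stackrel{(c)}{\le}2^{1+q}e\;\E\Big[\int_0^\infty
  qw^{q-1}\min\{1,T/w\}\,\dd w\Big]\\
&=\frac{2^{1+q}e}{1-q}\,\E[T^q]\;=\;r\,\E[c(X,Y)],
\end{align*}
where (a) is by \eqref{eq:diam} and Lemma~\ref{lem:word}, (b) is by
\eqref{eq:prefix} and $w_{i-1}^q=ew_i^q$, and (c) is by substituting $w=w_i$ in
the $i$-th term, so that $\dd\theta=q\,\dd w/w$ and the $N$ ranges of $w$ do not
overlap. Taking the infimum over $(X,Y)$ gives \eqref{eq:pair}.
\end{proof}

\begin{rem}\label{rem:tree}
The tree approach would first draw a random partition of $F$ at each scale, by
assigning each point to the first of a sequence of random balls that contains it.
Two points are then separated with probability up to $2\Psi d(x,y)/w$, twice the
bound in \eqref{eq:ball}. Letting the letters overlap avoids this loss and makes
the partitions unnecessary.
\end{rem}

\begin{rem}
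The coupling above is explicit on each finite subset. Its extension to $\Pm(\X)$
uses compactness and a choice in each class, so it does not yield the explicit
hash function that \cite{LA} constructs on infinite spaces.
\end{rem}

\subsection{Euclidean and Ultrametric Costs}\label{subsec:cor}

The choices of $\mu$ and $\Psi$ below follow \cite[Sections 5.3 and 5.4]{LA}.

\begin{proof}[Proof of Corollary~\ref{cor:app}]
On $\mathbb R^n$, let $\mu$ be Lebesgue measure, and let
$\mathrm V_n=\pi^{n/2}/\Gamma(1+n/2)$ be the volume of the unit ball. Every line
parallel to $x-y$ meets $\B_w(x)\setminus\B_w(y)$ in length at most $\|x-y\|_2$,
so \eqref{eq:overlap} holds with $\Psi=\mathrm V_{n-1}/\mathrm V_n$. By the
log-convexity of $\Gamma$, we have $\Psi\le\sqrt{(n+1)/(2\pi)}\le\sqrt{n/\pi}$.
The first claim follows from Theorem~\ref{thm:main}, since
$2e\cdot\big(2e/((e-1)\sqrt\pi)\big)^q<9.71$.

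If $c$ is an ultrametric, then so is $d:=c^{1/q}$ for any $0<q<1$. Let $\mu$ be a
probability measure with an atom at every point of a countable dense set. Since
$\B_w(x)=\B_w(y)$ whenever $d(x,y)\le w$, condition \eqref{eq:overlap} holds with
$\Psi=1$. Apply Theorem~\ref{thm:main} and let $q\to0$.
\end{proof}

\end{document}
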